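# Optimal Navigation in de Bruijn Graphs: A Universal Code for k-mer Sets with Constant-Time Neighbor Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A navigational data structure for a set of $n$ strings of length $k$ reports the de Bruijn graph neighbors of any member of the set. Chikhi et al. (2014) proved that $3.24n$ bits are necessary over the DNA alphabet, and no matching structure was known for general sets. We give a structure whose size is optimal up to $o(n)$ bits over every fixed alphabet. A query takes time proportional to reading its input, which is constant for $k=O(\log n)$.

The optimum is larger than the known bound. For DNA it is $cn+o(n)$ bits for a computable constant $3.60<c<4.35$. Without modification, the structure is also optimal for graphs with few components (less than $3.82n$ bits), with few sources (about $3.245n$ bits), and with few branchings ($2n$ bits).

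## 1 Introduction

Genome assemblers and many sequence indices work on the de Bruijn graph of a set $S$ of *$k$-mers*, that is, strings of length $k$. The size of this graph often decides whether a computation fits in memory. Over an alphabet of size $\sigma$, exact membership queries for $n$ $k$-mers require $\lg\binom{\sigma^k}{n}$ bits [9], so the cost per $k$-mer grows with $k$.

A traversal needs less, since it only asks for the neighbors of $k$-mers known to be in $S$. Chikhi, Limasset, Jackman, Simpson and Medvedev [7] formalized this as a *navigational data structure*. For $\sigma=4$ they proved a lower bound of $8-3\lg 3\approx3.245$ bits per $k$-mer; see also the survey [6].

On the other side, structures based on hashing use about 8 bits per $k$-mer or more [2, 21]. Structures based on the Burrows–Wheeler transform use 4 bits [3], or about 3.25 bits after entropy coding [1]. However, they first add up to $k-1$ dummy $k$-mers for each $k$-mer without a predecessor, so these figures do not apply to general sets. To our knowledge, it has remained open whether the lower bound is attainable and how to reach the optimum.

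In this paper we answer both questions. The bound is not attainable, and we give a structure that reaches the true optimum up to lower-order terms.

The structure cuts the graph into micro graphs and entropy-codes them. Two things make this difficult. A query must find its micro graph without any stored pointer. Moreover, we cannot afford to store the micro graph itself. We store only a table that is correct on its members, so that very different micro graphs can share a codeword.

**Outline.** Section 2 states the results. Section 3 describes the structure, and Section 4 proves its optimality. Section 5 bounds the constants, and Section 6 concludes. Appendix A discusses related work and the origin of the techniques.

## 2 Results

Fix an alphabet $\Sigma=\mathbb Z_\sigma$ with $\sigma\ge2$. Hidden constants may depend on $\sigma$. We write $\lg$ for $\log_2$ and $H$ for the binary entropy function.

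A $k$-mer $y$ is a *successor* of $x$, and $x$ a *predecessor* of $y$, if $x[2..k]=y[1..k-1]$. Either way, the two are *neighbors*. A *navigational data structure* (NDS) encodes each $S\subseteq\Sigma^k$ as a bit string. From this string and any $x\in S$, a decoder returns the neighbors of $x$ in $S$. Nothing is required for $x\notin S$.

Throughout, $n=|S|$. Upper bounds assume $k\le n^{O(1)}$ and a word RAM with $\Theta(\log n)$-bit words and packed queries. Lower bounds allow arbitrary decoders.

**Theorem 2.1 (Optimal navigation).** *There is a constant $c_\sigma$ with the following properties.*

1. *Every $S$ has a representation $\mathsf R(S)$ of at most $c_\sigma n+o(n)$ bits that answers queries in $O(1+k/\log n)$ worst-case time. It can be built in $O(nk)$ expected time.*
2. *If $\sigma^k/n\to\infty$, every NDS uses at least $c_\sigma n-o(n)$ bits on some set of $n$ $k$-mers.*

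The same representation adapts to simpler inputs. Let

- $\mathrm{comp}(S)$ be the number of connected components under the neighbor relation,
- $\mathrm{src}(S)$ be the number of members without a predecessor in $S$, and
- $\mathrm{br}(S)$ be the number of members that do not have exactly one predecessor and one successor in $S$.

Put $b_\sigma=\sigma H(1/\sigma)$, so that $b_4=8-3\lg3$. Put $\lambda(r,n)=r\lg(1+n/r)$ and $\lambda(0,n)=0$. Note that $\lambda(r,n)=o(n)$ when $r=o(n)$.

**Theorem 2.2 (Universality).** *There is a constant $a_\sigma$ such that the following holds for each of the pairs $(r,\alpha)=(\mathrm{comp},a_\sigma)$, $(\mathrm{src},b_\sigma)$ and $(\mathrm{br},\lg\sigma)$.*

1. *Every $S$ satisfies $|\mathsf R(S)|\le\alpha n+O(\lambda(r(S),n))+o(n)$.*
2. *If $\varepsilon>0$ is fixed and $\sigma^k/n\to\infty$, every NDS uses at least $\alpha n-o(n)$ bits on some $S$ with $r(S)\le\varepsilon n$.*

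**Theorem 2.3 (The constants).** *The constant $c_\sigma$ is computable, and*
$$b_\sigma\le a_\sigma\le c_\sigma\le 2\sigma H\big(\tfrac1{2\sigma}\big).$$
*For DNA, $3.60<a_4<3.82$ and $c_4<4.35$. As $\sigma\to\infty$,*
$$a_\sigma-\lg\sigma\ \longrightarrow\ \lg\min_{y>0}\frac{1+e^y(e^y-1)}{y}\approx2.045 .$$

For comparison, $b_\sigma-\lg\sigma\to\lg e\approx1.443$. We do not obtain closed forms for $a_4$ and $c_4$. The data structure does not need their values.

| Inputs ($\sigma=4$) | Lower bound of [7] | Optimum, attained by $\mathsf R$ |
|---|---|---|
| all sets | 3.245 | $c_4\in(3.60,\,4.35)$ |
| few components | 3.245 | $a_4\in(3.60,\,3.82)$ |
| few sources | 3.245 | $b_4\approx3.245$ |
| few branchings and ends | 2 | 2 |

*Table 1: Bits per $k$-mer, up to lower-order terms.*

## 3 From de Bruijn Graphs to Micro Graphs

### 3.1 Butterflies and Tables

Regard a $k$-mer as an edge from its prefix of length $k-1$ to its suffix of length $k-1$. This defines a digraph $D_k$. In any digraph, we call an edge $y$ a successor of an edge $x$ if $y$ starts where $x$ ends. *Connectivity of edge sets always refers to the resulting neighbor relation.* In particular, sharing a head does not make two edges neighbors.

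The *lamplighter graph* $\mathcal L$ has vertices $(i,\omega)$, where $i\in\mathbb Z$ is the *level* and $\omega:\mathbb Z\to\Sigma$ has finite support. There is an edge from $(i,\omega)$ to $(i+1,\omega')$ whenever $\omega$ and $\omega'$ agree outside coordinate $i$. A *translation* shifts levels and coordinates by the same amount and then adds a fixed vector to $\omega$. Translations are automorphisms, and exactly one of them maps any given vertex to any other.

The *butterfly* $\mathcal B_h$ is the subgraph induced by the vertices with $0\le i\le h$ and support in $[0,h)$. Every finite subgraph of $\mathcal L$ lies in a translate of a butterfly. We write the edge from $(i,\omega)$ to $(i+1,\omega')$ as
$$(u,v)=(\omega_i\cdots\omega_{h-1},\ \omega'_0\cdots\omega'_i).$$
The edges of $\mathcal B_h$ are thus the pairs of nonempty strings of total length $h+1$. Every *core* $w\in\Sigma^{k-1-h}$ gives a homomorphism $\mathcal B_h\to D_k$:
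$$(i,\omega)\mapsto\omega_i\cdots\omega_{h-1}\,w\,\omega_0\cdots\omega_{i-1},\qquad (u,v)\mapsto uwv. \tag{1}$$
In both graphs, a neighbor of an edge is named by a direction and a letter, and (1) preserves these names. An answer to a query is therefore a mask of $2\sigma$ bits.

A *table* on a finite subgraph $G$ of $\mathcal L$ assigns a mask to every edge. It *fits* an edge set $R$ if the mask of every $x\in R$ lists exactly the neighbors of $x$ in $R$. A *table distribution* $\mu$ is a probability distribution on tables, and $\mu[R]$ denotes the probability that a random table fits $R$.

### 3.2 Cutting the Graph

Let $n$ be large, and set
$$h=\lfloor\tfrac18\log_\sigma\lg n\rfloor,\qquad N=\lceil n/h^2\rceil .$$
Note that $k\ge\log_\sigma n>3h$. Let $U$ consist of levels $0$ to $h$ of $\mathcal B_{2h}$. It is a disjoint union of $\sigma^h$ copies of $\mathcal B_h$, called *slots*. It has $|U|=h\sigma^{2h+1}=O(\sqrt{\log n})$ edges, so there are only $n^{o(1)}$ tables on $U$.

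We use three independent hash functions.

- The *fingerprint* of a string is its binary encoding modulo a random irreducible polynomial over $\mathbb F_2$ of prime degree $d=\Theta(\log n)$. Distinct strings of the same length $\ell$ collide with probability $O(\ell/2^d)$ [18].
- The *priority* of a core is a uniformly random $\mathbb F_2$-affine function of its fingerprint. It takes values in $[0,P)$, where $P$ is the power of two with $h\le P<2h$.
- The *address* of a core is a universal hash of its fingerprint. It consists of a *bucket* in $[N]$ and a slot.

A $k$-mer $x$ has $h$ factorizations $x=uwv$ with $|w|=k-1-h$ and $u,v$ nonempty. Among these *candidates*, choose the leftmost one whose core has minimum priority, and let $j(x)=|u|$. The *image* of $x$ is the edge $(u,v)$ in the bucket and slot given by the address of $w$. The images of the members of $S$ in bucket $i$ form the *micro graph* $S_i\subseteq U$.

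A $k$-mer $x$ and its successor $y$ are *aligned* if $j(y)=j(x)-1$. A member of $S$ is *bad* if it has an unaligned neighbor in $S$, or if its chosen core has the same address as a different chosen core of a member of $S$. All other members are *good*.

**Lemma 3.1 (Good k-mers keep their neighbors).** *A good $k$-mer has the same mask in $S$ as its image has in its micro graph. If $\beta$ members are bad, then $\sum_i r(S_i)\le r(S)+\beta$ for each $r\in\{\mathrm{comp},\mathrm{src},\mathrm{br}\}$.*

*Proof.* Let $x$ be good, with chosen core $w$. Its neighbors in $S$ are aligned with it, so they choose the same occurrence of $w$, and their images are the corresponding neighbors of its image. Conversely, every edge $(u',v')$ of the micro graph in the same slot is the image of the member $u'wv'$ and of no other. This proves the first claim, and hence the bounds for src and br.

A component of a micro graph either contains the image of a bad member or is the image of an entire component of $S$. This proves the bound for comp. ∎

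**Lemma 3.2 (Few k-mers are bad).** *With constant probability, fingerprints are distinct on $S$ and $\beta=O(n\log h/h)$. The image of a $k$-mer can be computed in $O(1+k/\log n)$ time using $n^{1/2+o(1)}$ bits of lookup tables.*

*Proof.* Choose $d$ so that, with probability at least $9/10$, there is no fingerprint collision among the members of $S$ or among their candidate cores. Condition on this event.

If two candidate cores of $x$ are equal, that core has a period of at most $h$. There are at most $h^2\sigma^{2h+1}=n^{o(1)}$ such $k$-mers. For every other $x\in S$, the $h$ priorities are uniform and 3-wise independent, because any three distinct points over $\mathbb F_2$ are affinely independent.

Fix one candidate and condition on its priority being $t\ge1$. The number of candidates with smaller priority has mean $(h-1)t/P$ and variance at most its mean. By Chebyshev's inequality, it is zero with probability at most $P/((h-1)t)$. Averaging over $t\in[0,P)$ shows that this candidate is chosen with probability $O(\log h/h)$.

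Let $y$ be a successor of $x$. If $j(x)\ne1$ and $j(y)\ne h$, both choose the leftmost minimum of their $h-1$ common candidates, so they are aligned. Every $k$-mer has at most $2\sigma$ neighbors. Hence the expected number of members with an unaligned neighbor is $O(n\log h/h)$. A given chosen core suffers an address collision with probability $O(n/(N\sigma^h))=O(1/h)$. Markov's inequality now bounds $\beta$.

A fixed affine map on $O(\log n)$ bits can be evaluated with $O(1)$ lookups in tables of $O(\sqrt n\log n)$ bits. Horner's rule therefore gives the fingerprint of $x$ in the stated time. The fingerprint of each candidate core is a linear function of the fingerprint of $x$ and the first and last $h$ letters of $x$. So all $h$ priorities, which take $O(h\log h)$ bits together, are a single affine function of these data. One lookup finds $j(x)$, one linear map gives the fingerprint of the chosen core, and one hash evaluation gives its address. ∎

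### 3.3 The Code

We resample the hash functions until the conclusion of Lemma 3.2 holds. Besides $n$, $k$ and the hash functions, $\mathsf R(S)$ has two parts.

**Exceptions.** Hash the fingerprints universally into $[n]$ and mark the values of the bad members. We may assume that only $O(\beta)$ members hit marked positions, since this holds in expectation. Store the marks in a compressed bit vector, which takes $\lg\binom n\beta+O(n\log\log n/\log n)$ bits and has constant access time [19]. Store the masks of all members that hit a mark, using a minimal perfect hash function on their fingerprints. This takes $O(\beta+\log n)$ bits and constant time [13]. The total is $O(n\log^2h/h)$ bits.

**Tables.** Repeatedly take a table that fits the largest number of micro graphs still without a table, and assign it to all of them. Encode the resulting sequence of $N$ tables with a Huffman code.

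For random access to the codewords, we use the layout of Munro, Nicholson, Seelbach Benkner and Wild [16]. One flag bit per bucket lets us replace any codeword longer than $2\sigma|U|$ bits by the table itself. A dictionary of $n^{o(1)}$ bits then decodes any codeword in constant time. We store the position of every $\lceil\lg^2n\rceil$-th codeword in full and all other positions relative to these, at $O(\log\log n)$ bits per bucket.

A query first tests the mark of $x$. If the mark is set, it returns the stored mask. Otherwise $x$ is good, and the query returns the entry for its image in the table of its bucket. This is correct by Lemma 3.1.

For the construction, neighbors and equal cores are found with tries in $O(nk)$ time. The greedy step takes $O(n)$ time after equal micro graphs are grouped. All time bounds of Theorem 2.1 follow.

**Lemma 3.3 (Code length).** *For every table distribution $\mu$ on $U$,*
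$$|\mathsf R(S)|\ \le\ \sum_{i=1}^N\lg\frac1{\mu[S_i]}+O\Big(\frac{n\log^2h}{h}\Big).$$

*Proof.* Let $n_i$ be the number of buckets that receive the same table as bucket $i$. The Huffman codewords have total length at most $\sum_i\lg(N/n_i)+N$.

Fix any table, and suppose that it fits $s$ buckets. List them in order of assignment. At the start of the round that assigns the $t$-th of them, at least $s-t+1$ are unassigned. By the greedy choice, that bucket has $n_i\ge s-t+1$. The sum of $1/n_i$ over these $s$ buckets is thus at most $1+\ln N$. Averaging over a table drawn from $\mu$ gives
$$\sum_i\frac{\mu[S_i]}{n_i}\le1+\ln N .$$
By concavity of the logarithm,
$$\sum_i\lg\frac{N}{n_i}-\sum_i\lg\frac1{\mu[S_i]}=\sum_i\lg\frac{N\mu[S_i]}{n_i}\le N\lg(1+\ln N).$$
Finally, $N\log\log n=O(n/h)$, and the other parts were bounded above. ∎

## 4 Optimality and Universality

By Lemma 3.3, each upper bound reduces to finding a suitable table distribution. These distributions occur only in the analysis.

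### 4.1 Arbitrary Sets

For a finite subgraph $G$ of $\mathcal L$ with at least $m\ge1$ edges, define
$$\tau(G,m)=\min_\mu\ \max_{|R|=m}\ \frac1{\mu[R]},\qquad c_\sigma=\sup_{G,m}\frac{\lg\tau(G,m)}m .$$
Lemma 5.1 shows that $c_\sigma$ is finite.

**Lemma 4.1 (Direct product).** *Fix $G$ and a distribution $\nu$ on its $m$-edge subsets. Suppose that every table fits a $\nu$-random set with probability at most $1/\tau$. Let $\sigma^k/n\to\infty$. For large $n$, every NDS uses at least $\lfloor n/m\rfloor\lg\tau-1$ bits on some set of $n$ $k$-mers. This set is a vertex-disjoint union of $\lfloor n/m\rfloor$ copies of sets in the support of $\nu$ and a set of fewer than $m$ further $k$-mers.*

*Proof.* We may assume $G\subseteq\mathcal B_g$ for a constant $g$. The map (1), with $g$ in place of $h$, is injective unless $w$ has a period of at most $g$. This excludes at most $g\sigma^g$ cores. Each copy of $\mathcal B_g$ has $(g+1)\sigma^g$ vertices, and each vertex of $D_k$ lies in at most $g+1$ copies. A greedy choice therefore gives $\Omega(\sigma^k)$ vertex-disjoint copies.

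Let $q=\lfloor n/m\rfloor$. Put independent samples of $\nu$ into $q$ copies, and $n-qm$ fixed edges into one more. A fixed bit string determines, through the decoder, a table on every copy. It is thus correct for the random set with probability at most $\tau^{-q}$. At least $\tau^q$ different strings are needed. ∎

*Proof of Theorem 2.1.* For part 1, let $\mu$ be the uniform mixture, over $1\le m\le|U|$, of distributions attaining $\tau(U,m)$. Then
$$\lg(1/\mu[S_i])\le c_\sigma|S_i|+\lg|U|.$$
We have $\sum_i|S_i|\le n$ and $N\lg|U|=O(n/h)$, so Lemma 3.3 gives the bound.

For part 2, the minimax theorem gives a distribution $\nu$ on the $m$-edge subsets of $G$ under which every table fits with probability at most $1/\tau(G,m)$. Apply Lemma 4.1 with $G$ and $m$ approaching the supremum. ∎

### 4.2 Sets with Few Pieces

A *shape* is a translation class of finite connected edge sets of $\mathcal L$. Let $A_m$ be the number of shapes with $m$ edges.

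In each shape, fix one vertex of lowest level and one of highest level. Given two shapes, translate the second so that its low vertex coincides with the high vertex of the first. The union is connected. Given the sizes of the two shapes, we can recover them by sorting the edges by level. Hence $A_{m+m'}\ge A_mA_{m'}$, and by Fekete's lemma we can define
$$a_\sigma=\lim_m\frac{\lg A_m}m=\sup_m\frac{\lg A_m}m. \tag{2}$$

It is tempting to describe each component of a micro graph by its shape and its position in $U$. But a position costs $\Theta(h)$ bits, and cutting may create $\Omega(n/h)$ components. The next lemma avoids positions altogether.

**Lemma 4.2 (Positions are not needed).** *Let $\mathcal F$ be a family of shapes that includes all single edges and has at most $\sigma2^{\alpha j}$ shapes of each size $j$. There is a table distribution $\mu$ on $U$ such that*
$$\lg\frac1{\mu[R]}\le\alpha|R|+O(\lambda(r,|R|))$$
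*for every $R\subseteq U$ that can be partitioned into $r$ pieces with shapes in $\mathcal F$.*

*Proof.* The function $\lambda$ is increasing in both arguments. It is concave and homogeneous, hence superadditive. For $1\le r\le m$ we have $\lambda(r,m)\ge\max\{r,\lg(1+m)\}$.

*Step 1: Counting.* Consider a connected set of $m$ edges that contains a given edge $x$ and is partitioned into $r$ pieces. List the edges of the piece containing $x$ in a fixed order, and scan the list. Whenever the current edge has a neighbor in an unlisted piece, append that piece. The set is determined by:

- the piece sizes $j_1,\dots,j_r$ and the nondecreasing scan positions at which pieces are appended, with at most $\binom{m+r}r^2$ choices;
- the neighbor through which each piece is entered, with at most $(2\sigma)^r$ choices;
- each piece, given one of its edges, with at most $j_i\sigma2^{\alpha j_i}$ choices.

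Since $\prod_ij_i\le(m/r)^r$, the number of such sets is at most
$$Z(m,r)=\binom{m+r}r^2\Big(\frac{2\sigma^2m}r\Big)^r2^{\alpha m}=2^{\alpha m+O(\lambda(r,m))}.$$

*Step 2: The distribution.* Let $T\subseteq U$ be connected, with $m$ edges and minimum number of pieces $r_T$. *Propose* each such $T$ independently with probability
$$q_T=\frac1{2m(m+1)}\cdot\frac1{m\,Z(m,r_T)} .$$
The mask of an edge $x$ lists its neighbors in a largest proposed set containing $x$. Ties are broken arbitrarily, and the mask is empty if there is no such set. By Step 1, the values $q_T$ of the sets of size $m$ containing a given edge sum to at most $1/(2m(m+1))$.

*Step 3: The probability of fitting.* Let $T$ be a component of $R$ with $m$ edges. A *rival* of $T$ is a different connected set with at least $m$ edges that shares an edge with $T$. The proposal probabilities of its rivals sum to at most
$$m\sum_{m'\ge m}\frac1{2m'(m'+1)}=\frac12 .$$
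No rival is a component of $R$. The table fits $R$ if all components and none of their rivals are proposed. By independence,
$$\mu[R]\ \ge\ \prod_T\Big(q_T\prod_{T'\text{ rival of }T}(1-q_{T'})\Big)\ \ge\ \prod_T\frac{q_T}2 .$$
Each piece lies in one component, so $\sum_Tr_T\le r$. Take logarithms and use the properties of $\lambda$. ∎

*Proof of Theorem 2.2.* We use one family for each pair.

- For comp, take all shapes. By (2), $A_j\le2^{a_\sigma j}$.
- For src, take the *out-trees*: the sets in which every edge can be reached from one root edge by successor steps. The edges reachable from an edge of $\mathcal L$ form a $\sigma$-ary tree. So there are $\sigma\binom{\sigma j}j/((\sigma-1)j+1)\le\sigma2^{b_\sigma j}$ shapes of size $j$. Choosing one predecessor for every edge that has one splits a set $R$ into $\mathrm{src}(R)$ out-trees.
- For br, take the directed paths, with $\sigma^j$ shapes of size $j$. Make each edge counted by $\mathrm{br}(R)$ a piece of its own. The other edges form paths, each starting at a successor of a counted edge. This gives at most $(\sigma+1)\,\mathrm{br}(R)$ pieces.

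By Lemma 3.1, the micro graphs have $O(r(S)+\beta)$ pieces in total, where $\beta=o(n)$. Lemmas 3.3 and 4.2 give part 1, using superadditivity and $\lambda(r+\beta,n)\le\lambda(r,n)+\lambda(\beta,n)$.

For part 2, each family has $2^{\alpha m-o(m)}$ shapes of size $m$. There are only $\sigma$ translation classes of edges, so at least a $1/\sigma$ fraction of these shapes have representatives containing a common edge $x$. A table fits at most one of these representatives, because following its masks from $x$ recovers the set. Apply Lemma 4.1 to the uniform distribution on them. The resulting set has $r(S)\le2n/m+m$, and $m$ can be an arbitrarily large constant. ∎

## 5 Bits per k-mer

We now prove Theorem 2.3. Out-trees are connected, so $b_\sigma\le a_\sigma$. Theorems 2.1 and 2.2 give $a_\sigma\le c_\sigma$.

### 5.1 Upper Bounds

**Lemma 5.1 (All sets).** *We have $c_\sigma\le2\sigma H(1/(2\sigma))$. In particular, $c_4<4.35$.*

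*Proof.* Select each edge independently with probability $p=1/(2\sigma)$, and let every mask list the selected neighbors. This table fits $R$ if all non-isolated members of $R$ are selected and no neighbor of $R$ outside $R$ is. A non-isolated member accounts for a factor of at least $p(1-p)^{2\sigma-1}$. An isolated member accounts for at least $(1-p)^{2\sigma}$, which is larger. So $\mu[R]\ge(p(1-p)^{2\sigma-1})^{|R|}=2^{-2\sigma H(p)|R|}$. ∎

Given an edge and one of its ends, call a set of other edges at that end *admissible* if it is empty or contains a neighbor of the given edge. The generating function of admissible sets by size is
$$\varphi(\xi)=1+(1+\xi)^{\sigma-1}\big((1+\xi)^\sigma-1\big).$$

**Lemma 5.2 (Connected sets).** *For every $\xi>0$, we have $a_\sigma\le\lg(\varphi(\xi)/\xi)$. In particular, $a_4<3.82$.*

*Proof.* Grow a random set from a fixed edge. Repeatedly process the first unprocessed vertex, in a fixed order, that meets the current set. Suppose it meets $t$ current edges. If $t=1$, add an admissible set $X$ with probability $\xi^{|X|}/\varphi(\xi)$. If $t\ge2$, add any set $X$ of its other edges with probability $\xi^{|X|}/(1+\xi)^{2\sigma-t}$. Since $\varphi(\xi)\ge(1+\xi)^\sigma$, the probability is at least $\xi^{|X|}/\varphi(\xi)^t$ in both cases.

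Let $T$ be a connected set of $m$ edges containing the initial edge. One run produces exactly $T$: it adds all missing edges of $T$ at vertices where $T$ both enters and leaves, and adds nothing elsewhere. In this run, the initial edge contributes to $t$ twice and every other edge at most once. So the run has probability at least $\xi^{m-1}/\varphi(\xi)^{m+1}$. Hence $A_m\le\sigma\varphi(\xi)^{m+1}/\xi^{m-1}$.

For $\sigma=4$ and $\xi=0.173$, we get $\varphi(\xi)/\xi<14.114<2^{3.82}$. ∎

### 5.2 Lower Bounds

The bound $b_\sigma$ counts only out-trees. Allowing branches in both directions gives exponentially more shapes.

**Lemma 5.3 (DNA).** *We have $a_4>3.60$.*

*Proof.* Call $(i,\omega)$ a *main vertex* if $i\ge0$ and $\omega$ is supported in $[0,i)$. The main vertices form a 4-ary tree. A main vertex $v=(i,\omega)$ has three *side vertices*, obtained by making $\omega_i$ nonzero. The edges leaving $v$ and its side vertices form a complete bipartite graph $K(v)$, whose heads are the four children of $v$.

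The sets $K(v)$ and the in-edge sets of the side vertices are all pairwise disjoint. Indeed, distinct main vertices have distinct children and distinct side vertices, and no side vertex is a main vertex.

Define a family $\mathcal Y(v)$ of finite edge sets recursively. It contains every nonempty set of out-edges of $v$. It also contains every set built as follows.

1. Choose a set $I$ of tails of $K(v)$ with $v\in I$, and a nonempty set $J$ of heads.
2. Take a nonempty set of in-edges of each side vertex in $I$.
3. Take a member of $\mathcal Y(v')$ for each $v'\in J$.
4. Take a spanning tree of the complete bipartite graph on $I\cup J$.
5. Take any set of edges of $K(v)$ that have exactly one end in $I\cup J$.

All choices can be recovered from the resulting set. Every member of $\mathcal Y(v)$ contains an out-edge of $v$. Adding one in-edge of $v$ makes it connected, by induction, since every vertex of $I\cup J$ then has both an incoming and an outgoing edge.

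Let $Y$ be the generating function of $\mathcal Y(v)$ by size, in the variable $z$, and put $Q=(1+z)^4-1$. The graph $K_{i,j}$ has $i^{j-1}j^{i-1}$ spanning trees. Therefore
$$Y=Q+\sum_{i=1}^4\sum_{j=1}^4\binom3{i-1}\binom4j\,i^{j-1}j^{i-1}\,z^{i+j-1}(1+z)^{4i+4j-2ij}\,Q^{i-1}Y^j .$$

Set $z=0.0824$. The coefficients of $Y^0,\dots,Y^3$ on the right are then $0.3726\ldots$, $0.5893\ldots$, $0.1077\ldots$ and $0.0104\ldots$. Suppose $Y$ is finite. Using $Y^3\ge3.2Y^2-2.56Y$, we obtain
$$0\ \ge\ 0.372-0.411Y+0.107Y^2+0.010Y^3\ \ge\ 0.372-0.4366Y+0.139Y^2 .$$
This is impossible, because $0.4366^2<4\cdot0.372\cdot0.139$. So the series diverges at $z=0.0824$.

Its $m$-th coefficient is at most $(m+1)A_{m+1}\le(m+1)2^{a_4(m+1)}$. Hence $a_4\ge\lg(1/0.0824)>3.60$. ∎

**Lemma 5.4 (Large alphabets).** *Let $\psi(y)=1+e^y(e^y-1)$ and $\gamma=\min_{y>0}\psi(y)/y$. Then $a_\sigma-\lg\sigma\to\lg\gamma$ as $\sigma\to\infty$.*

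*Proof.* We have $\varphi(y/\sigma)\to\psi(y)$, both pointwise and coefficientwise. Lemma 5.2 with $\xi=y/\sigma$ gives the upper bound.

For the lower bound, fix $m$. Start with one of the $\sigma$ out-edges of a fixed vertex. Attach an admissible set at its head, and continue at the far end of every new edge, ignoring coincidences of vertices. By Lagrange inversion, the number of such trees with $m$ edges is
$$\frac\sigma m[\xi^{m-1}]\varphi(\xi)^m=\sigma^m(t_m+o(1)),\qquad t_m=\frac1m[y^{m-1}]\psi(y)^m .$$
The standard asymptotics for simply generated trees give $t_m^{1/m}\to\gamma$ [11, Theorem VI.6].

The far end of each new edge ranges over at least $\sigma-1$ vertices, of which at most $m$ are already used. Hence all but an $o(1)$ fraction of the trees have $m+1$ distinct vertices. These trees are connected edge sets, and each shape arises from at most $m$ of them. By (2),
$$\liminf_{\sigma\to\infty}\,(a_\sigma-\lg\sigma)\ge\frac1m\lg\frac{t_m}m .$$
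Now let $m\to\infty$. ∎

### 5.3 Computability

Keep $h$ fixed, and let $c^{(h)}=\max_m\frac1m\lg\tau(U,m)\le c_\sigma$. This number is determined by finitely many linear programs.

Let $n\to\infty$ with $k=\lceil2\log_\sigma n\rceil$. The proofs of Lemmas 3.1 and 3.2 remain valid, and the exceptions still cost $O(n\log^2h/h)$ bits, with a constant independent of $h$.

A set-cover instance with $M$ elements has a cover of size at most $1+\ln M$ times its fractional optimum [15]. So there is a fixed list of at most $(1+|U|)\,\tau(U,m)$ tables such that every $m$-edge subset of $U$ is fitted by one of them. For each bucket, store $|S_i|$ and an index into the corresponding list. This takes $c^{(h)}|S_i|+O(h)$ bits. Comparing the resulting NDS with part 2 of Theorem 2.1 gives
$$c^{(h)}\le c_\sigma\le c^{(h)}+O(\log^2h/h).$$
Thus $c_\sigma$ is computable. This completes the proof of Theorem 2.3. ∎

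## 6 Conclusion

Navigation in a de Bruijn graph is possible in optimal space, up to lower-order terms, and in the time needed to read the query. One representation achieves this for general sets and for three natural restricted classes.

Several questions remain. We do not know whether $c_\sigma=a_\sigma$, that is, whether many small components can cost more than a few large ones. We also do not know whether $c_4<4$. The $o(n)$ term decays very slowly, so the construction is not yet practical. Finally, we have not treated the variant in which a $k$-mer is identified with its reverse complement.

## Appendix A: Related Work

**Representations of de Bruijn graphs.** Conway and Bromage [9] gave a succinct membership structure. The Bloom-filter structures of [8, 21] save space by answering correctly only near $S$. Belazzougui et al. [2] store neighbor masks using minimal perfect hashing.

The closest work is [7], which introduced the model. It proves the lower bounds of 3.245 bits in general and 2 bits for linear graphs. Our proof of Theorem 2.2 uses its observation that distinct connected sets with a common $k$-mer need distinct encodings. For sets with $o(n/k)$ sources, the space bound $b_\sigma n+o(n)$ already follows from the spectral Burrows–Wheeler transform [1]. Theorem 2.2 extends it to $o(n)$ sources.

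**Techniques.** Choosing a substring of minimum hash value is the minimizer method [20, 22], which is widely used to keep neighboring $k$-mers together [7, 17]. The logarithmic loss under limited independence is familiar from [4].

Munro et al. [16] Huffman-code the micro trees of a tree cover and prove universality by comparison with distribution-specific codes. Lemma 3.3 is a comparison of this kind for objects that are only partly specified. Its proof uses the harmonic bound for greedy set cover [15]; see [5] for the related minimum-entropy set cover problem.

The relation between de Bruijn graphs and lamplighter groups is studied in [12]. The concatenation behind (2) and the exploration in Lemma 5.2 adapt the arguments of Klarner [14] and Eden [10] for lattice animals.
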